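\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\pf}{\noindent{\em Proof: }}
\newcommand{\pfof}[1]{\noindent{\em Proof of #1: }}
\newcommand{\epf}{\hfill\hbox{\rule{3pt}{6pt}}\par\medskip}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\exc}{{\rm exc}}

\begin{document}
\title{The Number of Supertrees of a Slim Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of binary phylogenetic trees is slim if its leaf sets satisfy a
Hall-type condition. Gr\"unewald proved that every slim set is displayed
by at least one tree. We prove a sharp quantitative version: a slim set
with $n$ taxa and $m$ interior edges is displayed by at least
$(2n-5)!!/(2m+1)!!$ binary trees, with equality precisely for definitive
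sets. The bound extends to all compatible sets of binary trees. We also
show that a slim set of excess $k=n-3-m$ has at least $(4m+1)^k$ binary
supertrees, and we determine the exact minimum for every $k$ and all
sufficiently large $m$.
\end{abstract}

\section{Introduction}

When evolutionary trees have been inferred for overlapping groups of
species, one would like to combine them into a single tree. Deciding
whether this is possible is NP-complete \cite{s92}. When it is possible,
the number of solutions matters too, since the input gives no reason to
prefer one of them. Such sets of solutions give rise to the terraces of
equally good trees in analyses with missing data \cite{sms11}. Counting
the solutions is \#P-complete \cite{bst04}, so it is natural to ask for
bounds that can be read off from the leaf sets.

In this paper, a {\em binary tree} is an unrooted tree whose leaves are
distinct {\em taxa} and whose other vertices have degree~3. There are
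$b(n)=(2n-5)!!=1\cdot3\cdots(2n-5)$ binary trees on $n\ge3$ given taxa.
We write $L(T)$ for the leaf set of $T$ and $m(T)=|L(T)|-3$ for its number
of interior edges. For $Y\subseteq L(T)$, the {\em restriction} $T|_Y$ is
the subtree spanned by $Y$ with its vertices of degree~2 suppressed, and
$T$ {\em displays} each of its restrictions. Two leaves with a common
neighbour form a {\em cherry}. The {\em quartet} $ab|cd$ is the binary
tree on four leaves with cherries $\{a,b\}$ and $\{c,d\}$.

Throughout, $\cP$ is a non-empty finite set of binary trees, each with at
least four leaves; smaller trees impose no constraint. Let $L(\cP)$ be the
union of their leaf sets and let $m(\cP)=\sum_{T\in\cP}m(T)$. A {\em
supertree} of $\cP$ is a binary tree on $L(\cP)$ that displays every member
of $\cP$, and $N(\cP)$ is the number of supertrees. The set $\cP$ is {\em
compatible} if $N(\cP)\ge1$ and {\em definitive} if $N(\cP)=1$. Its {\em
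excess} is
$$\exc(\cP)=|L(\cP)|-3-m(\cP).$$
It is {\em excess-free} if $\exc(\cP)=0$, and {\em slim} if none of its
non-empty subsets has negative excess. Our starting point is the following
result.

\begin{theorem}[Gr\"unewald \cite{g12}]\label{old}
If $\cP$ is slim, then $N(\cP)\ge1$.
\end{theorem}

Huber, Moulton and Steel \cite{hms19} showed that the rooted form of
slimness characterizes the families of leaf sets on which all choices of
rooted trees are compatible. They also considered the number of
supertrees, and observed that it is very large for disjoint leaf sets but
can be one in the excess-free case. For sets of size four, slimness also
characterizes the algebraic independence of cross-ratios
\cite{jk15,bell23}. A definitive set on $n$ taxa has at least $n-3$
interior edges \cite{s92}, and the excess-free definitive quartet sets
are characterized in \cite{bds99}, with a shorter proof in \cite{g12}. We
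are not aware of an earlier lower bound for all slim sets of positive
excess that grows with the number of taxa. Our main result provides one.

\begin{theorem}\label{main}
If $\cP$ is a slim set with $n$ taxa and $m$ interior edges, then
$$N(\cP)\ge\frac{(2n-5)!!}{(2m+1)!!}.$$
Equality holds if and only if $\cP$ is definitive.
\end{theorem}

In other words, a uniformly random binary tree on any set containing
$L(\cP)$ displays $\cP$ with probability at least $1/(2m+1)!!$. This is
best possible for every $m$, since it is the probability of displaying a
single tree with $m$ interior edges.

For positive excess, equality never holds, and one can ask for the true
minimum. Let $g(m,k)$ be the least value of $N(\cP)$ over the slim sets
with $m$ interior edges and excess $k$, whenever such sets exist. We call
the sets attaining it {\em optimal}. A {\em cherry extension} of a binary
tree $T$ is a set
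$$\{T,\;a_1y_1|b_1z_1,\;\dots,\;a_ky_k|b_kz_k\},$$
where the $\{a_i,b_i\}$ are distinct cherries of $T$ and the $y_i,z_i$ are
$2k$ distinct taxa outside $L(T)$. Finally, put
$$h(m,k)=\sum_{j=0}^k\binom kj(-5)^j\prod_{i=j}^{k-1}(4m+4i+6).$$
In terms of Laguerre polynomials, $h(m,k)=4^kk!\,L_k^{(m+1/2)}(5/4)$.

\begin{theorem}\label{exact}
\begin{enumerate}
\item[(i)] Every slim set with $m$ interior edges and excess $k$ has at
least $(4m+1)^k$ supertrees. Moreover, $g(m,1)=4m+1$ for all $m\ge2$.
\item[(ii)] For every $k$ and all sufficiently large $m$, we have
$g(m,k)=h(m,k)$. If also $k\ge2$, then the optimal sets are exactly those
obtained from a cherry extension of a tree $T$ by replacing $T$ with a slim
set whose only supertree is $T$.
\end{enumerate}
\end{theorem}

For example, $\{ab|cd,ae|bf\}$ has nine supertrees, and
$g(m,2)=16m^2+24m-15$ for large $m$. Since $h(m,k)=(4m)^k+O(m^{k-1})$, the
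bound in (i) is asymptotically sharp for every fixed $k$. We do not
determine $g(m,k)$ exactly when $k\ge2$ and $m$ is small compared with the
threshold in (ii).

Theorem \ref{main} is proved in Section~\ref{proof}. Three ideas there
come from \cite{g12}: merging excess-free subsets, contracting cherries,
and counting coloured cycles. We combine them with an exact recursion for
$N(\cP)$. In Section~\ref{given} we prove Theorem \ref{exact} and extend
the lower bounds to compatible sets that are not slim. Theorem \ref{old}
is the only earlier theorem that the proofs use.

\section{Proof of Theorem \ref{main}}\label{proof}

When we modify the trees of a set, we count the resulting trees with
multiplicity. Once the result is shown to be slim, it has no repetitions,
because two copies of a tree with at least four leaves have negative
excess.

We call $\cP$ {\em strictly slim} if every subset with at least two trees
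has positive excess. In that case two trees of $\cP$ share at most two
taxa, and $\exc(\cP)=0$ holds if and only if $|\cP|=1$.

\begin{lemma}\label{merge}
Let $\cP$ be slim, let $\cP_1\subseteq\cP$ be excess-free, and let $T_1$ be
a supertree of $\cP_1$. Then $\cP'=\cP-\cP_1+T_1$ is slim, it has the same
taxa and the same number of interior edges as $\cP$, and
$N(\cP')\le N(\cP)$. If $\cP$ is optimal, then $\cP'$ is optimal and
$\cP_1$ is definitive.
\end{lemma}
\pf
We have $L(T_1)=L(\cP_1)$ and $m(T_1)=m(\cP_1)$, so exchanging $T_1$ for
$\cP_1$ in a subset of $\cP'$ does not change its excess. Further, $N(\cP)$
is the sum of $N(\cP')$ over all choices of $T_1$. Each summand is at least
$g(m(\cP),\exc(\cP))$, which is positive by Theorem \ref{old}. All
assertions follow.
\epf

By Theorem \ref{old}, this replacement can be repeated until the set is
strictly slim. We call the result a {\em reduction} of $\cP$. Each of its
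trees is a supertree of the excess-free subset of $\cP$ that it replaces.

A taxon is {\em private} if it belongs to only one tree of $\cP$. Two taxa
are {\em strangers} if no tree of $\cP$ contains both. They are {\em
partners} if they are not strangers and form a cherry in every tree that
contains both. If $y$ is a stranger of $x$, then $\cP_{x\to y}$ is obtained
by renaming $x$ as $y$ in all trees containing $x$. To {\em attach} a new
taxon to an edge means to subdivide the edge and join the taxon to the new
vertex.

\begin{lemma}\label{rec}
Let $\cP$ be strictly slim with $n$ taxa, $m$ interior edges and excess
$k\ge1$, and let $x\in L(\cP)$. For every stranger $y$ of $x$, the set
$\cP_{x\to y}$ is slim with $m$ interior edges and excess $k-1$. Further,
\begin{equation}\label{identity}
N(\cP)=A+2\sum_{y\text{ a stranger of }x}N(\cP_{x\to y}),
\end{equation}
where $A\ge0$ has the following properties.
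\begin{enumerate}
\item[(i)] If $x$ is a private taxon of a tree with at least five leaves,
then $A\ge g(m-1,k)$.
\item[(ii)] If $x$ is one of exactly $j$ private taxa of a quartet $T$,
then $A=N(\cP-T)\,b(n-1)/b(n-j)$. Here $\cP-T$ is slim with $m-1$ interior
edges and excess $k-j+1$.
\item[(iii)] If there are no private taxa and $x$ has $\ell\ge1$ partners,
then $A\ge\ell\,g(m-1,k)$.
\end{enumerate}
\end{lemma}
\pf
Suppose that every $T\in\cP$ is replaced by a binary tree that contains
$L(T)-x$ and has at most $|L(T)|$ leaves, and that trees with three leaves
are then discarded. The excess of any surviving subset falls by at most
one, and single trees have excess zero. Since $\cP$ is strictly slim, the
result is slim. This applies to $\cP_{x\to y}$ and to the sets constructed
below.

Let $X=L(\cP)$, and let $Y$ consist of the taxa in $X-x$ that are not
strangers of $x$. Consider a binary tree $S$ on $X-x$ and an edge $e$ of
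$S|_Y$. Call $(S,e)$ {\em good} if $S$ displays all trees of $\cP$ that
avoid $x$, and attaching $x$ to $e$ in $S|_Y$ gives a tree that displays
all trees of $\cP$ that contain $x$. Let $A$ be the number of good pairs.

Say that an edge $e'$ of $S$ {\em projects} to $e$ if attaching $x$ to
$e'$ and restricting to $Y+x$ amounts to attaching $x$ to $e$. The
supertrees of $\cP$ correspond bijectively to the good pairs $(S,e)$
together with an edge that projects to $e$. Rebuild $S$ from $S|_Y$ by
attaching the strangers of $x$ one at a time. Each step replaces an edge by
three edges with the same projection. Hence exactly $1+2\sigma$ edges
project to $e$, where $\sigma$ counts the strangers whose pendant edges
project to $e$. For a stranger $y$, attaching $x$ to the pendant edge of
$y$ gives a supertree of $\cP$ if and only if $S$ is a supertree of
$\cP_{x\to y}$. Summing $1+2\sigma$ over all good pairs therefore proves
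(\ref{identity}).

If $x$ is a private taxon of $T$, then $Y=L(T)-x$. A tree $S$ belongs to
exactly one good pair if it displays $T|_Y$ and all trees of $\cP-T$, and
to none otherwise. This proves (i) and (ii).

For (iii), let $y$ be a partner of $x$, and let $T_1,\dots,T_r$ be the
trees containing both. Choose $w\in L(T_1)-\{x,y\}$. As two trees share at
most two taxa, $w$ is in none of $T_2,\dots,T_r$. Delete $x$ from $T_1$,
and discard that tree if only three leaves remain. Rename $x$ as $w$ in
$T_2,\dots,T_r$, and as $y$ in all other trees containing it. The resulting
slim set has $m-1$ interior edges. Its taxa set is $X-x$, since no taxon of
$T_1$ is private. Thus it has at least $g(m-1,k)$ supertrees $S$. Each of
them forms a good pair with the pendant edge of $y$ in $S|_Y$. Different
partners give different edges, so (iii) follows.
\epf

To use the recursion, we need a taxon with many strangers that is private
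or has a partner. The next lemma refines the coloured cycle argument of
\cite{g12}, which produces one pair of partners.

\begin{lemma}\label{six}
In a strictly slim set with at least two trees, at least six taxa have a
partner.
\end{lemma}
\pf
Choose two disjoint cherries in every tree of the set $\cP$. Call a chosen
cherry {\em free} if its elements are partners. For every other chosen
cherry $\{x,y\}$ of a tree $T$, select a tree $T'$ that contains $x$ and
$y$ but not as a cherry, and draw an arc from $T$ to $T'$ with label
$\{x,y\}$. An {\em $x$-cycle} is a directed cycle all of whose labels
contain $x$, and a {\em coloured cycle} is a taxon $x$ together with an
$x$-cycle. At most one arc leaving a given tree has $x$ in its label, so
distinct $x$-cycles are disjoint.

Let $\cR\subseteq\cP$ be a non-empty set that no arc leaves. Let
$r=|\cR|$, let $c$ be the number of coloured cycles in $\cR$, and let
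$\rho$ be the number of taxa in free cherries of trees in $\cR$. For
$x\in L(\cR)$, start at a tree of $\cR$ containing $x$ and follow arcs
whose labels contain $x$. We reach a tree in which $x$ is in no chosen
cherry, or a tree in which $x$ is in a free cherry, or an $x$-cycle. The
first outcome occurs for at most $\sum_{T\in\cR}(|L(T)|-4)=m(\cR)-r$ taxa.
Hence $|L(\cR)|\le m(\cR)-r+\rho+c$, that is,
\begin{equation}\label{euler}
\rho\ge\exc(\cR)+3+r-c.
\end{equation}

We claim that the coloured cycles are linearly independent in the cycle
space over ${\mathbb Z}_2$ of the underlying multigraph. Otherwise, let
$\cC$ be a minimal dependent family, and let $\cR$ be the vertex set of its
union. By minimality, the union is connected and the members of $\cC$ sum
to zero. So an arc of the union with label $\{x,y\}$ lies in both an
$x$-cycle and a $y$-cycle of $\cC$. These cycles leave the head of the arc
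along different arcs, because $\{x,y\}$ is not a cherry there. Thus every
tree of $\cR$ has two outgoing arcs in the union. Consequently no arc
leaves $\cR$, we have $\rho=0$, and $\cC$ contains all coloured cycles in
$\cR$. The union has $2r$ arcs, so its cycle space has dimension $r+1$, and
$c=|\cC|\le r+2$. Now (\ref{euler}) gives $\exc(\cR)\le-1$, a
contradiction.

Suppose that the underlying multigraph has a component $\cR$ with $r\ge2$
vertices. Let $f$ of its $2r$ chosen cherries be free. It has $2r-f$ arcs,
so the claim yields $c\le r-f+1$. As $f\ge\rho/2$, inequality
(\ref{euler}) gives $\rho\ge\exc(\cR)+2+\rho/2$, and hence $\rho\ge6$. If
there is no such component, then all chosen cherries are free, and those of
any two trees cover at least $4+4-2=6$ taxa.
\epf

\begin{lemma}\label{choice}
Let $\cP$ be strictly slim with $n$ taxa, $m$ interior edges and excess
$k\ge1$. There is a taxon $x$, with $s$ strangers, for which one of the
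following holds.
\begin{enumerate}
\item[(a)] $x$ is a private taxon of a tree $T$ with $m(T)>m/2\ge1$, and
$s\ge2k$.
\item[(b)] $x$ is a private taxon of a tree $T$ with $m(T)\le m/2$, and
$s=k+m-m(T)$.
\item[(c)] No taxon is private, $x$ has a partner, and
$s\ge\max\{2k,n/9\}$.
\item[(d)] No taxon is private, $x$ has at least two partners,
$s\ge2k-1$, and $k\le m-3$.
\end{enumerate}
\end{lemma}
\pf
Since $|\cP|\ge2$, we have $m\ge2$. A private taxon of $T$ has
$s=n-|L(T)|=k+m-m(T)$ strangers. Suppose that private taxa exist but none
satisfies (b). Then all of them lie in the unique tree $T$ with
$m(T)>m/2$. Each of the $s$ taxa outside $T$ lies in at least two trees, so
$$2s\le\sum_{T'\ne T}|L(T')|\le4(m-m(T))=4(s-k).$$
This gives (a).

Now assume that no taxon is private. Let $d(v)$ be the number of trees
containing the taxon $v$, and define the non-negative integers
$$D=\sum_{v\in L(\cP)}(d(v)-2),\qquad B=\sum_{T\in\cP}(|L(T)|-4).$$
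Since $\sum_v d(v)=4m-3B$ and $n=m+k+3$, we get $D+3B=2(m-k-3)$. Hence
$k\le m-3$ and $n=2k+6+(D+3B)/2$.

Among the taxa that have a partner, choose $x$ with $d=d(x)$ minimal. Lemma
\ref{six} gives $6(d-2)\le D$. Let $Y$ be the set of the other taxa in the
trees containing $x$, and put
$$\omega=\sum_{T:\,x\in L(T)}(|L(T)|-1)-|Y|\ge0.$$
Then $|Y|\le3d+B-\omega$, and therefore
\begin{equation}\label{strangers}
s=n-1-|Y|\ge2k-1+B/2+\omega.
\end{equation}
If $x$ has at least two partners, then (d) holds. So assume that it has
only one.

Of the $d$ trees containing $x$, at most $B$ are not quartets. At most
$2\omega$ share a taxon other than $x$ with another of these trees, since
a taxon of $Y$ that lies in $\mu\ge2$ of them contributes
$\mu-1\ge\mu/2$ to $\omega$. Each remaining tree is a quartet whose cherry
at $x$ supplies a different partner of $x$. Hence
$2\le d\le B+2\omega+1$. In particular $B/2+\omega>0$, so
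(\ref{strangers}) implies $s\ge2k$. Using (\ref{strangers}) again, we
obtain
$$n=s+1+|Y|\le s+4+4B+5\omega\le s+4+8(s-2k+1)<9s,$$
and (c) holds.
\epf

\pfof{Theorem \ref{main}}
Put
$$F(m,k)=\frac{b(m+k+3)}{b(m+3)}=\prod_{i=1}^k(2m+2i+1).$$
For $k\ge1$ we have $F(m,k)=(2m+2k+1)F(m,k-1)$ and
$F(m-1,k)=(2m+1)F(m,k-1)$, so
$$F(m,k)=F(m-1,k)+2kF(m,k-1).$$
We show by induction on $n=m+k+3$ that $g(m,k)\ge F(m,k)$, with strict
inequality for $k\ge1$. For $k=0$ this is Theorem \ref{old}.

Let $k\ge1$. By Lemma \ref{merge}, there is a strictly slim optimal set
$\cP$. Choose $x$ by Lemma \ref{choice} and apply Lemma \ref{rec}. The
induction hypothesis gives $A\ge F(m-1,k)$. In the situation of Lemma
\ref{rec}(ii), this follows from $N(\cP-T)\ge b(n-j)/b(m+2)$. Every term of
the sum in (\ref{identity}) is at least $F(m,k-1)$. In cases (a)--(c) we
have $s>k$, while in case (d) we have $s\ge k$ and $A\ge2F(m-1,k)$. Thus in
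all cases
$$N(\cP)>F(m-1,k)+2kF(m,k-1)=F(m,k).$$
This completes the induction. It follows that $N(\cP)=F(m,k)$ holds for a
slim set if and only if $k=0$ and $N(\cP)=1$, and that $N(\cP)=1$ already
forces $k=0$.
\epf

\section{Slim Sets with the Fewest Supertrees}\label{given}

We first count the supertrees of a cherry extension.

\begin{lemma}\label{count}
A cherry extension of $T$ by $k$ quartets is slim with excess $k$. If it
has $m$ interior edges, then it has exactly $h(m,k)$ supertrees.
\end{lemma}
\pf
A non-empty subset containing $i$ of the added quartets has excess $i$ if
it contains $T$, and excess $3i-3$ otherwise. This proves the first
assertion.

The tree $T$ has $E=2(m-k)+3$ edges. Attach the $2k$ new taxa one at a
time, each to a uniformly random edge. For any order of the taxa, this
gives a uniformly random one of the $\prod_{i=0}^{2k-1}(E+2i)$ binary trees
on all taxa that display $T$. Say that a new taxon $v$ {\em lies at} the
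$i$-th cherry if, in the restriction to $L(T)+v$, it is attached to the
pendant edge of $a_i$ or of $b_i$. Let $\alpha_i$ and $\beta_i$ be the
indicators of the events that $y_i$ and $z_i$, respectively, lie there.

Condition on the sets of taxa that lie at the $k$ cherries. The
arrangements of these sets at the different cherries are then independent
and uniform. If neither $y_i$ nor $z_i$ lies at the $i$-th cherry, then
$a_iy_i|b_iz_i$ is not displayed. If exactly one of them does, then one of
its two positions gives this quartet. If both do, then three of their
$2\cdot4=8$ arrangements give it: $y_i$ is on the edge of $a_i$ and $z_i$
on that of $b_i$; or both are on the edge of $a_i$, with cherry
$\{a_i,y_i\}$; or both are on the edge of $b_i$, with cherry
$\{b_i,z_i\}$. So the probability that all $k$ quartets are displayed is
the expectation of
$$\prod_{i=1}^k\Bigl(\frac{\alpha_i}2+\frac{\beta_i}2-\frac58\alpha_i\beta_i\Bigr).$$
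The expansion has $\binom kj2^{k-j}$ monomials that use the last term
exactly $j$ times, each with coefficient $2^{j-k}(-5/8)^j$. By attaching
the $k+j$ relevant taxa first, we see that each such monomial has
expectation $2^{k-j}8^j/\prod_{i=0}^{k+j-1}(E+2i)$. Hence the number of
supertrees is
$$\sum_{j=0}^k\binom kj(-5)^j\,2^{k-j}\prod_{i=k+j}^{2k-1}(E+2i)=h(m,k).$$
\epf

Such cherry extensions exist whenever $m-k+3\ge\max\{4,2k\}$, and then
$g(m,k)\le h(m,k)$. In particular, $g(m,1)\le4m+1$ for $m\ge2$.

\medskip
\pfof{Theorem \ref{exact}(i)}
It remains to prove $g(m,k)\ge M^k$, where $M=4m+1$. We use induction on
$n=m+k+3$, and may assume that $k\ge1$. Let $\cP$ be strictly slim and
optimal, and choose $x$ by Lemma \ref{choice}. Lemma \ref{rec} gives
\begin{equation}\label{step}
N(\cP)\ge A+2sM^{k-1}.
\end{equation}

Assume first that $x$ is one of exactly $j\ge2$ private taxa of a quartet
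$T$. Then $s=m+k-1$. If $k\ge m+2$, then $2s>M$ and we are done. So let
$k\le m+1$.

For $j=2$, put $W=M-4(k-1)\ge1$. We have
$(4k-3)W\ge(4k-3)+W-1=M$. Lemma \ref{rec}(ii), the induction hypothesis and
Bernoulli's inequality yield
$$\frac{A}{M^{k-1}}\ge(2m+2k-1)\Bigl(1-\frac4M\Bigr)^{k-1}
\ge\frac{M+4k-3}{2}\cdot\frac WM\ge\frac{W+1}2=M-2s,$$
which suffices by (\ref{step}).

For $j\in\{3,4\}$, the permutations of three private taxa of $T$ act
transitively on the three quartets on $L(T)$ and leave $\cP-T$ unchanged.
Therefore
\begin{equation}\label{third}
N(\cP)=\frac{b(n)}{3\,b(n-j)}\,N(\cP-T).
\end{equation}
The excess $\kappa=k-j+1$ of $\cP-T$ satisfies $0\le\kappa\le m-1$. By the
induction hypothesis, it suffices to show that $R(\kappa)\ge3M^{j-1}$,
where
$$R(t)=\Bigl(1-\frac4M\Bigr)^{t}\,\prod_{i=0}^{j-1}(2m+2t+2i+1).$$
For $0\le t\le m-2$ we have
$$\frac{R(t+1)}{R(t)}=\frac{1+2j/(2m+2t+1)}{1+4/(4m-3)}\ge1.$$
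Further, $R(0)-3M^{j-1}$ equals $8m^3-12m^2+22m+12$ for $j=3$ and
$16m^2(m-2)^2+136m^2+316m+102$ for $j=4$. Both are positive, as required.

In all other cases, Lemma \ref{rec} gives $A\ge\theta M^k$, where
$\theta=(1-4/M)^k$. Put $u=4k/M$, so that $\theta\ge1-u$. If $s\ge2k$, then
(\ref{step}) gives $N(\cP)/M^k\ge\theta+u\ge1$. This settles (a) and (c).
In case (d) we have $4k+2\le M$, and so
$$N(\cP)/M^k\ge2\theta+u-2/M\ge2-u-2/M\ge1.$$

Only case (b) with $s<2k$ is left. Here $m-m(T)\ge2$. This is clear if
$m(T)\ge2$. Otherwise $T$ is a quartet with three non-private taxa, and no
single other tree contains all three. Now $s=k+m-m(T)<2k$ implies $k\ge3$,
so Bernoulli's inequality gives $\theta^{1/3}\ge1-u/3$. Since
$v^3\ge3v/2-1/\sqrt2$ for all $v\ge0$, we get
$$\theta\ge\frac32-\frac1{\sqrt2}-\frac u2>\frac79-\frac u2.$$
On the other hand, $2s/M\ge(2k+m)/M\ge u/2+2/9$. Together with
(\ref{step}), this completes the proof.
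\epf

Next we show that a strictly slim set that nearly attains this bound has
one very large tree.

\begin{lemma}\label{large}
For every $k\ge0$ and $C>0$ there is a constant $C'$ with the following
property. If $\cP$ is strictly slim with excess $k$ and $m\ge C'$ interior
edges, and $N(\cP)\le(4m)^k+Cm^{k-1}$, then some $T\in\cP$ satisfies
$2k\le|L(\cP)-L(T)|\le C'$.
\end{lemma}
\pf
We use induction on $k$. For $k=0$, the set consists of one tree. Let
$k\ge1$, let $m$ be large, and choose $x$ by Lemma \ref{choice}. We use
Theorem \ref{exact}(i) throughout.

Suppose that $x$ is one of exactly $j\ge2$ private taxa of a quartet $q$.
If $j\ge3$, then (\ref{third}) gives
$N(\cP)\ge(2m)^j(4m-3)^{k-j+1}/3$. This has order $m^{k+1}$, a
contradiction. If $j=2$, then $s\ge m$, and Lemma \ref{rec} gives
$$N(\cP)\ge2m\,N(\cP-q)+2m(4m)^{k-1}.$$
Hence $N(\cP-q)\le(4m)^{k-1}+Cm^{k-2}/2$. The set $\cP-q$ is strictly slim
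with $m-1$ interior edges and excess $k-1$, so the induction hypothesis
applies to it with a constant depending only on $k$ and $C$. Since $\cP$
has exactly two more taxa, the assertion follows.

Otherwise $A\ge(4m-3)^k$, and in case (d) even $A\ge2(4m-3)^k$. The latter
is impossible for large $m$. From
$N(\cP)\ge(4m-3)^k+2s(4m)^{k-1}$ we see that $s$ is bounded in terms of $k$
and $C$. This excludes (b) and (c), and (a) gives the required tree.
\epf

\pfof{Theorem \ref{exact}(ii)}
We first note that, for $k\ge1$,
\begin{equation}\label{hrec}
h(m,k)=h(m-1,k)+4k\,h(m,k-1).
\end{equation}
Indeed, replacing $m$ by $m-1$ decreases $\prod_{i=j}^{k-1}(4m+4i+6)$ by
$4(k-j)\prod_{i=j}^{k-2}(4m+4i+6)$, and
$(k-j)\binom kj=k\binom{k-1}j$.

We prove by induction on $k$ that, for all large $m$, we have
$g(m,k)=h(m,k)$ and every strictly slim optimal set has the following two
properties.
\begin{enumerate}
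\item[(P1)] It has the form $\{T,q_1,\dots,q_k\}$, where $q_i$ is a quartet
on $\{a_i,b_i,y_i,z_i\}$, the taxa $a_i,b_i$ are in $L(T)$, and the
$y_i,z_i$ are $2k$ distinct taxa outside $L(T)$.
\item[(P2)] Every $q_i$ has one of two types. In type~I,
$q_i=a_iy_i|b_iz_i$ and $\{a_i,b_i\}$ is a cherry of $T$. In type~II,
$q_i=a_ib_i|y_iz_i$ and every private taxon of $T$ is adjacent to the path
from $a_i$ to $b_i$.
\end{enumerate}
For $k=0$ this is trivial. Let $k\ge1$, let $m$ be large, and let $\cP$ be
strictly slim and optimal. By Lemmas \ref{count} and \ref{large}, some
$T\in\cP$ misses exactly $s$ taxa, where $s\ge2k$ and $s$ is bounded in
terms of $k$. The other trees have $s-k$ interior edges in total, and hence
at most $4(s-k)$ taxa. So $T$ has private taxa, and it has at least five
leaves. For every private taxon $x$ of $T$, Lemma \ref{rec} gives
\begin{equation}\label{chain}
\begin{split}
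g(m,k)&\ge g(m-1,k)+2\sum_{y\in L(\cP)-L(T)}N(\cP_{x\to y})\\
&\ge g(m-1,k)+4k\,h(m,k-1).
\end{split}
\end{equation}
By (\ref{hrec}), the integer $g(m,k)-h(m,k)$ is non-decreasing for large
$m$. It is at most zero, so it is eventually constant. Thus, for all large
$m$, equality holds throughout (\ref{chain}). This means that $s=2k$ and
that $\cP_{x\to y}$ is optimal for every private taxon $x$ of $T$ and every
taxon $y$ outside $T$.

Fix such $x$ and $y$. Let $T'$ be $T$ with $x$ renamed as $y$, let $\cP^*$
be a reduction of $\cP_{x\to y}$, and let $T^*$ be the tree of $\cP^*$ that
replaces the subset containing $T'$. By (P1) for $k-1$, the tree $T^*$
misses exactly $2k-2$ taxa of $\cP^*$, so it has one leaf more than $T'$.
The subset that it replaces therefore consists of $T'$ and one quartet
$q\in\cP$, which shares three taxa with $T'$. As $q$ shares at most two
taxa with $T$, it consists of $y$, one further taxon outside $T$, and two
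taxa of $T$. Each of the $2k$ taxa outside $T$ lies in such a quartet, and
$\cP-T$ has only $k$ interior edges. This proves (P1).

By Lemma \ref{merge}, the set $\{T,q_i\}$ becomes definitive when $x$ is
renamed as $y_i$, and also when $x$ is renamed as $z_i$. Let $v$ be the
vertex of $T$ where the paths between $a_i$, $b_i$ and $x$ meet. Suppose
that $q_i$ separates $a_i$ from $b_i$, say $q_i=a_iy_i|b_iz_i$. After $x$
is renamed as $y_i$, the taxon $z_i$ can be attached to any edge of the
branch at $v$ that contains $b_i$. So this branch is a single edge. By
symmetry the same holds for $a_i$, and $q_i$ has type~I. If instead
$q_i=a_ib_i|y_iz_i$, then the branch at $v$ containing $x$ must be a single
edge. As $x$ was an arbitrary private taxon of $T$, the quartet has
type~II. This proves (P2).

For $k=1$, we already know that $g(m,1)=h(m,1)$. Let $k\ge2$ and $i\ne j$,
and take $y=y_i$ above. Then $\cP^*$ consists of $T^*$ and the quartets
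other than $q_i$, and it satisfies (P2) by induction. The taxon $z_i$ is
private in $\cP^*$. It forms a cherry of $T^*$ with $b_i$ if $q_i$ has
type~I, and with $y_i$ if $q_i$ has type~II.

Suppose that $q_j$ has type~II. Then $z_i$ is adjacent to the path from
$a_j$ to $b_j$ in $T^*$, so the other element of its cherry is $a_j$ or
$b_j$. Hence $q_i$ has type~I and $b_i\in\{a_j,b_j\}$. Taking $y=z_i$
instead gives $a_i\in\{a_j,b_j\}$. Thus $\{a_j,b_j\}$ is a cherry of $T$,
and no other leaf of $T$ is adjacent to the path between them. This
contradicts type~II. So all quartets have type~I. Their cherries are
distinct, because $\{a_j,b_j\}$ is a cherry of $T^*$ while $\{a_i,b_i\}$ is
not. Therefore $\cP$ is a cherry extension, and Lemma \ref{count} gives
$g(m,k)=h(m,k)$. This completes the induction.

For $k\ge2$ and large $m$, a reduction of any optimal set is thus a cherry
extension of a tree $T$. By Lemma \ref{merge}, the subset replaced by $T$
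is definitive. Conversely, a slim set with unique supertree $T$ is
excess-free by Theorem \ref{main}. Adding quartets that each have two new
taxa preserves slimness, so substituting such a set for $T$ in a cherry
extension gives a slim set with the same $m$, $k$ and supertrees.
\epf

Finally, we remove the hypothesis of slimness from the lower bounds. The
{\em rank} of $\cP$ is the minimum of $\sum_i(|L(\cP_i)|-3)$ over all
partitions of $\cP$ into non-empty sets $\cP_i$. For quartets, this is the
rank in the Dilworth truncation used in \cite{bell23}. It depends only on
the leaf sets, and it is at most $\min\{m(\cP),|L(\cP)|-3\}$.

\begin{corollary}
Let $\cP$ be any compatible set of binary trees with $n$ taxa and rank $r$.
Then
$$N(\cP)\ge g(r,n-3-r)\ge
\max\Bigl\{\frac{(2n-5)!!}{(2r+1)!!},\;(4r+1)^{n-3-r}\Bigr\}.$$
In particular, the probability that a uniformly random binary tree displays
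a given set of binary trees with $m$ interior edges is either zero or at
least $1/(2m+1)!!$.
\end{corollary}
\pf
Let $S$ be a supertree of $\cP$, and take a partition that attains the
rank. The trees $S|_{L(\cP_i)}$ form a slim set, since merging the classes
of a subset with negative excess would decrease the sum. This set has $n$
taxa and $r$ interior edges, and each of its supertrees is a supertree of
$\cP$. The assertions follow from Theorems \ref{main} and \ref{exact}(i),
together with $r\le m$.
\epf

\begin{thebibliography}{9}

\bibitem{bds99} S.~B\"ocker, A.~W.~M.~Dress and M.~Steel, Patching up
$X$-trees, {\em Ann. Comb.} 3 (1999), 1--12.

\bibitem{bst04} M.~Bordewich, C.~Semple and J.~Talbot, Counting consistent
phylogenetic trees is \#P-complete, {\em Adv. Appl. Math.} 33 (2004),
416--430.

\bibitem{bell23} J.~Brakensiek, C.~Eur, M.~Larson and S.~Li, Kapranov
degrees, arXiv:2308.12285.

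\bibitem{g12} S.~Gr\"unewald, Slim sets of binary trees, {\em J. Combin.
Theory Ser. A} 119 (2012), 323--330.

\bibitem{hms19} K.~T.~Huber, V.~Moulton and M.~Steel, Phylogenetic
flexibility via Hall-type inequalities and submodularity, {\em Bull. Math.
Biol.} 81 (2019), 598--617.

\bibitem{jk15} T.~Jord\'an and V.~E.~Kaszanitzky, Sparse hypergraphs with
applications in combinatorial rigidity, {\em Discrete Appl. Math.} 185
(2015), 93--101.

\bibitem{sms11} M.~J.~Sanderson, M.~M.~McMahon and M.~Steel, Terraces in
phylogenetic tree space, {\em Science} 333 (2011), 448--450.

\bibitem{s92} M.~Steel, The complexity of reconstructing trees from
qualitative characters and subtrees, {\em J. Classification} 9 (1992),
91--116.

\end{thebibliography}

\end{document}
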